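\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Kb}{\overline{K}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Gal}{\operatorname{Gal}}
\begin{document}
\title{Non-parametricity of rational translates via Eisenstein polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of J.\ K\"onig: over a number field, almost every rational translate of degree $k\ge2$ of a regular $G$-extension misses infinitely many $G$-specializations of any prescribed regular $G$-extension. The computation of a generic Galois group, which is the core of the original proof, is replaced by one application of Eisenstein's criterion over $\cc((u))$. Neither Legrand's non-parametricity criterion nor the specialization inertia theorem is needed.
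\end{abstract}

\section{Introduction}
Let $K$ be a number field with ring of integers $\OK$, and let $G$ be a non-trivial finite group. By a $G$-extension we mean a Galois extension with group $G$. A $G$-extension $F|K(t)$ is \emph{regular} if $K$ is algebraically closed in $F$. Its \emph{specialization} $F_{t_0}|K$ at $t_0\in K\cup\{\infty\}$ is the residue extension at any place of $F$ above $t_0$.

Infinitely many of these specializations are $G$-extensions of $K$, by Hilbert's irreducibility theorem. Whether each $G$-extension of $K$ comes from some regular $G$-extension in this way is the Beckmann--Black problem. Asking that a single regular extension should suffice leads to the following notion, due to Legrand \cite{Legrand1}.

\begin{defi}[Parametric extension]
A regular $G$-extension of $K(t)$ is \emph{$G$-parametric} if its specializations include all $G$-extensions of $K$.
\end{defi}

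\section{Background on rational translates and statement of the Main Theorem}
For a non-constant $g\in K(X)$ and a root $s$ of $g(X)-t$, the extension $F(s)|K(s)$ is called a \emph{rational translate} of $F|K(t)$. Legrand \cite{Legrand2} used translates by $g=X^k$, for suitable $k$, to construct a non-parametric extension for every $G$ that occurs regularly over $K$. K\"onig \cite[Theorem 2.2]{Koenig} then proved the following result, which is our subject.\footnote{The assumption $G\neq1$ is tacit in \cite{Koenig}. It is necessary, since $K$ has only one extension with trivial group.}

\begin{satz}[Main Theorem; K\"onig]\label{main}
Let $F|K(t)$ and $F_2|K(t)$ be regular $G$-extensions, possibly equal, and let $k\ge2$. For almost all pairs $g_1,g_2\in\OK[X]$ of degree $k$, the following holds, with $s$ a root of $g_1(X)/g_2(X)-t$.

The translate $F(s)|K(s)$ is a regular $G$-extension, and infinitely many $G$-extensions of $K$ are specializations of $F_2|K(t)$ but not of $F(s)|K(s)$. In particular, $F(s)|K(s)$ is not $G$-parametric.
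\end{satz}

``Almost all'' has the same meaning as in \cite{Koenig}; see Definition \ref{density}.

Like Legrand and K\"onig, we separate the two sets of specializations by their ramification at a prime, obtained from Chebotarev's theorem and a Galois element without fixed points. The main work in \cite{Koenig} is to produce this element. It is shown there that the fibres of $g_1/g_2$ above $d$ given points almost always have joint Galois group $(S_k)^d$. This takes auxiliary specializations, general position arguments for branch points, and linear disjointness of $d$ splitting fields. (For generic polynomials, see also \cite[Proposition 1.7]{BS}.)

We do not determine this group. Instead we choose the generic coefficients inside $\cc((u))$ so that \emph{every} member of the pencil spanned by $g_1$ and $g_2$ is an Eisenstein polynomial. As Galois groups over $\cc((u))$ are cyclic, the required element appears at once (Lemma \ref{key}). This is a variant of a classical observation, used for instance in \cite{KK}: for polynomials $f_i$, an inertia generator at $t=\infty$ acts as a full cycle on the roots of each $f_i(X)-t$. A general rational function has no totally ramified point, so we let the coefficients degenerate instead of $t$.

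The same lemma gives regularity of the translate, so no separate general position lemma is needed. We also avoid Abhyankar's lemma, as well as the criterion \cite[Theorem 4.2]{Legrand1} on which \cite{Koenig} relies, and which rests on Beckmann's description of inertia in specializations \cite{Beckmann}. The one special case of that theory which we use is proved directly in Lemma \ref{ram}.

\section{Auxiliary results}
\subsection{Density and Hilbert's irreducibility theorem}
\begin{defi}[Density]\label{density}
Fix an integral basis of $\OK$. Let $B_N$ be the set of elements of $\OK$ whose coordinates have absolute value at most $N$. The \emph{density} of $S\subset\OK^r$ is $\lim_{N\to\infty}|S\cap B_N^r|/|B_N^r|$, and ``almost all'' refers to a set of density $1$. Pairs of polynomials of degree at most $k$ are identified with their coefficient vectors in $\OK^{2k+2}$.
\end{defi}

\begin{satz}[Hilbert, Cohen]\label{hit}
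Let $L|K$ be a finite Galois extension, let $T=(T_1,\dots,T_r)$, and let $f\in K[T,X]$ be separable of degree $n$ in $X$. For almost all $\tau\in\OK^r$, the polynomial $f(\tau,X)$ is separable of degree $n$, and its Galois group over $L$ is isomorphic, as a permutation group, to that of $f$ over $L(T)$.
\end{satz}

See \cite[Theorem 2.1]{Cohen}, and \cite[Theorem 1.2]{BPW}, where a gap in Cohen's proof is filled.\footnote{The statement in \cite{BPW} concerns abstract groups and $L=K$. Applied to $f$ times the minimal polynomial of a primitive element of $L|K$, it shows that our two groups almost always have the same order. This suffices, because the specialized group embeds in the generic one as a permutation group whenever the leading coefficient and discriminant of $f$ do not vanish at $\tau$.}

\subsection{Ramification in specializations}
We use two textbook facts. The first follows from the Riemann--Hurwitz formula.
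\begin{itemize}
\item[(A)] Every non-trivial finite extension of $\Kb(t)$ has a finite branch point.
\item[(B)] If a monic polynomial over a discrete valuation ring has unit discriminant, then its splitting field is unramified, and the residue extension is the splitting field of the reduced polynomial.
\end{itemize}

\begin{lemma}\label{ram}
Let $E|K(t)$ be a regular $G$-extension, and let $m\in K[t]$ be the minimal polynomial of one of its finite branch points. For all but finitely many primes $\pp$ of $K$ modulo which $m$ has a root, $E|K(t)$ specializes to infinitely many $G$-extensions of $K$ that ramify at $\pp$.
\end{lemma}

\begin{proof}
Let $n=|G|$, and let $e\ge2$ be the ramification index of $E$ above $m$. By the Chinese remainder theorem, there is $z\in E$, integral over $K[t]$, with a simple zero at every place above $m$. Its conjugates have the same property. Hence $Q(t,Z):=\prod_{\gamma\in G}(Z-\gamma z)$ satisfies
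\[
Q(t,Z)=Z^n+m(t)R(t,Z),\qquad Q(t,0)=m(t)^{n/e}\,w(t),
\]
with $R\in K[t,Z]$ and with $w\in K[t]$ coprime to $m$. Discarding finitely many $\pp$, we may assume that $m,R,w$ have $\pp$-integral coefficients and that $m$ is coprime to $m'w$ modulo $\pp$. Let $v$ be a valuation of $\Kb$ above $\pp$ with $v(K^\times)=\zz$.

Let $a\in\OK$ be a root of $m$ modulo $\pp$. This root is simple, so after adding an element of $\pp\setminus\pp^2$ if necessary, we have $v(m(a))=1$. Then $v(m(t_0))=1$ and $v(w(t_0))=0$ for all $t_0\in a+\pp^2$. The $n$ roots of $Q(t_0,Z)$ lie in $E_{t_0}$. By the two identities above, their valuations are positive and have sum $n/e<n$. So they are not all integers, and $\pp$ ramifies in $E_{t_0}$.

Finally, let $L$ be the compositum of any finitely many $G$-extensions of $K$. By regularity, $EL|L(t)$ has group $G$. As $a+\pp^2$ has positive density, Theorem \ref{hit} and (B) give $t_0\in a+\pp^2$ such that $E_{t_0}L|L$ has group $G$. Thus $E_{t_0}|K$ is a $G$-extension, ramified at $\pp$ and not contained in $L$.
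\end{proof}

\section{Proof of the Main Theorem}
The following lemma contains the only conditions that we impose on $g_1$ and $g_2$.

\begin{lemma}\label{key}
Let $t_1,\dots,t_d$ be the distinct roots of a non-zero polynomial over $K$, let $L|K$ be a finite Galois extension containing them, and let $k\ge2$. For almost all pairs $g_1,g_2\in\OK[X]$ of degree $k$, the polynomial
\[
h:=g_2\prod_{i=1}^d(g_1-t_ig_2)\in K[X]
\]
has $k(d+1)$ distinct roots, and some element $\sigma$ of its Galois group over $L$ moves all of them.
\end{lemma}

\begin{proof}
By Theorem \ref{hit}, it suffices to prove this for one pair whose $2k+2$ coefficients are algebraically independent over $L$, with the Galois group taken over the field that they generate over $L$. Embed $L$ in $\cc$, choose algebraically independent $\alpha_0,\dots,\alpha_k,\beta_0,\dots,\beta_k\in\cc$, and take
\[
g_1=\alpha_kX^k+u\sum_{j<k}\alpha_jX^j,\qquad
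g_2=\beta_kX^k+u\sum_{j<k}\beta_jX^j
\]
in $\cc((u))[X]$. The coefficients are algebraically independent, as one sees by setting $u=1$.

The $d+1$ factors of $h$ are pairwise non-proportional, and each is an Eisenstein polynomial of degree $k\ge2$ over $\cc[[u]]$. So $h$ is separable and has no root in $\cc((u))$. By Puiseux's theorem, every finite extension of $\cc((u))$ is of the form $\cc((u^{1/N}))$, and hence cyclic \cite[Ch.\ IV, Prop.\ 8]{Serre}. A generator of the Galois group of $h$ over $\cc((u))$ therefore moves every root. It fixes $L$ and the coefficients of $g_1,g_2$, so it restricts to the required element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $F$ as the splitting field of a monic separable polynomial $P\in\OK[t][Y]$. Let $\Delta(t)$ be its discriminant, with distinct roots $t_1,\dots,t_d$. By (B), these include the finite branch points of $F$, so $d\ge1$ by (A). Again by (A), $F_2$ has a finite branch point; let $m\in K[t]$ be its minimal polynomial. Let $L$ be the splitting field of $m\Delta$ over $K$. We prove the assertions for every $g=g_1/g_2$ satisfying the conclusion of Lemma \ref{key}, with $h$ and $\sigma$ as given there.

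\medskip\noindent\emph{Regularity.}
Since $h$ has $k(d+1)$ distinct roots, $g$ has degree $k$ and each $t_i$ has $k$ distinct preimages. Thus $\Kb(s)|\Kb(t)$ is unramified above every $t_i$. The field $F\Kb\cap\Kb(s)$ then has no finite branch point over $\Kb(t)$, and equals $\Kb(t)$ by (A). Hence $F\Kb(s)|\Kb(s)$ has group $G$, so $F(s)|K(s)$ is a regular $G$-extension.

\medskip\noindent\emph{Choice of a prime.}
Let $M$ be the splitting field of $m\Delta h$ over $K$, so that $\sigma\in\Gal(M|L)$. By Chebotarev's theorem, $\sigma$ is the Frobenius over $K$ of infinitely many primes of $M$. Choose one, with valuation $v$ and lying above the prime $\pp$ of $K$. Avoiding finitely many primes, we can arrange that
\begin{itemize}
\item the roots of $m\Delta h$ are $v$-integral, and the roots of $h$ have distinct residues;
\item the leading coefficients of $\Delta$, $g_2$ and all $g_1-t_ig_2$ are $v$-units;
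\item $\pp$ is not one of the exceptions in Lemma \ref{ram} for $F_2$ and $m$.
\end{itemize}
The Frobenius $\sigma$ fixes the roots of $m$, so their residues lie in $\OK/\pp$. By Lemma \ref{ram}, $F_2|K(t)$ specializes to infinitely many $G$-extensions ramified at $\pp$. It remains to show that no specialization of $F(s)|K(s)$ ramifies at $\pp$.

\medskip\noindent\emph{Specializations of the translate.}
The Frobenius moves the residue of each root $x$ of $h$, so this residue does not lie in $\OK/\pp$. Hence for $s_0\in K$ we have
\[
v(s_0-x)=\min\{0,v(s_0)\},
\]
independently of $x$. Now $g-t_i=(g_1-t_ig_2)/g_2$ is a $v$-unit times a quotient of two products, each of $k$ factors $X-x$. Therefore
\[
v(g(s_0)-t_i)=0\qquad\text{for all } s_0\in K\cup\{\infty\}\text{ and all } i,
\]
the value at $\infty$ being the unit just mentioned. It follows that $t_0:=g(s_0)\in K$ is $\pp$-integral and that $\Delta(t_0)$ is a $\pp$-unit.

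By (B), applied to $P(g(s),Y)$ at the place $s\mapsto s_0$, the specialization of $F(s)|K(s)$ at $s_0$ is the splitting field of $P(t_0,Y)$. By (B), applied to $P(t_0,Y)$ at $\pp$, this field is unramified at $\pp$.
\end{proof}

\section{Concluding remarks}
The proof never compares the groups of $F$ and $F_2$, so these may be any two non-trivial finite groups. It also shows that the compositum of all specializations of $F(s)|K(s)$ is unramified at $\pp$. The extensions obtained from $F_2$ are therefore not even contained in this compositum.

\end{document}
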